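\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{THE CARTAN--NOCHKA SECOND MAIN THEOREM FOR HYPERSURFACES
WITH A FIXED TRUNCATION LEVEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Nochka's theorem for hyperplanes in $N$-subgeneral position has the
constant $2N-n+1$, a fixed truncation level and a logarithmic error term. We
prove a theorem with all three properties for arbitrary hypersurfaces in
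$N$-subgeneral position in a projective variety of dimension $n<N$. The
truncation level depends only on $n$ and on the degrees. We also determine when
the constant $2N-n+1$ can be lowered.
\end{abstract}

\section{Introduction and statements}
For a holomorphic curve $f:\C\to\C P^M$ with reduced representation
$(f_0:\cdots:f_M)$, put $\Vert f\Vert=\max_i|f_i|$ and
$$T_f(r)=\int_0^{2\pi}\log\Vert f(re^{i\theta})\Vert\frac{d\theta}{2\pi}.$$
We write $\nu_\varphi(z)$ for the order of an entire function $\varphi$ at $z$.
If a hypersurface $D$, given by a form $G$, does not contain $f(\C)$, its
counting function truncated at level $L$ is
$$N^{[L]}_f(r,D)=\int_1^r\sum_{|z|<t}\min\{\nu_{G(f)}(z),L\}\,\frac{dt}{t}.$$
For $L=\infty$ we write $N_f(r,D)$. The sign $\Vert$ before an inequality means
that it holds for $r>1$ outside a set of finite measure.

Let $V\subset\C P^M$ be an irreducible projective variety of dimension
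$n\geq1$, possibly singular. A curve $f:\C\to V$ is \emph{algebraically
nondegenerate} if its image is Zariski dense.

\begin{definition}
Let $N\geq n$. Hypersurfaces $D_1,\dots,D_q$ not containing $V$ are in
$N$-subgeneral position in $V$ if no point of $V$ lies on more than $N$ of them.
\end{definition}

We always put $d_j=\deg D_j$. The model for our results is the solution by
Nochka \cite{No} of a conjecture of Cartan \cite{Ca}.

\begin{theorem}[Nochka]\label{Nochka}
If $f:\C\to\C P^n$ is linearly nondegenerate and $H_1,\dots,H_q$ are hyperplanes
in $N$-subgeneral position, then
$$\big\Vert\ (q-2N+n-1)T_f(r)\leq\sum_{j=1}^qN_f^{[n]}(r,H_j)
+O\big(\log(rT_f(r))\big).$$
\end{theorem}

For hypersurfaces with $N=n$, Ru \cite{Ru} obtained the constant $n+1+\epsilon$
by the method of Evertse and Ferretti \cite{EF}. Dethloff, Tan and Thai
\cite{DTT} treated $N\geq n$ under an additional hypothesis on the irreducible
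components of the intersections of the $D_j$.

\begin{theorem}[Dethloff--Tan--Thai]\label{DTT}
Let $V$ be smooth, and let $D_1,\dots,D_q$ be in $N$-subgeneral position in $V$
and satisfy condition (ii) of \cite[Definition 1.1]{DTT}. For each $\epsilon>0$
there are integers $L_j$, depending on $n,N,q,\epsilon$ and the degrees, such
that every algebraically nondegenerate $f:\C\to V$ satisfies
$$\big\Vert\ (q-2N+n-1-\epsilon)T_f(r)\leq
\sum_{j=1}^q\frac1{d_j}N_f^{[L_j]}(r,D_j).$$
\end{theorem}

The additional hypothesis was removed or weakened, at the price of a larger
constant, by Quang \cite{Qu}, Heier and Levin \cite{HL}, and Dethloff and Quang
\cite{DQ}, among others. Very recently Ru and Wang \cite{RW} reached Nochka's
constant.

\begin{theorem}[Ru--Wang]\label{RW}
Let $D_1,\dots,D_q$ be in $N$-subgeneral position in $V$ and let $f:\C\to V$ be
algebraically nondegenerate. For each $\epsilon>0$,
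$$\big\Vert\ (q-2N+n-1-\epsilon)T_f(r)\leq\sum_{j=1}^q\frac1{d_j}N_f(r,D_j).$$
\end{theorem}

These results lose $\epsilon T_f(r)$, and those with truncation have levels
tending to infinity as $\epsilon\to0$. They therefore do not give Nochka's
defect relation at any finite level. Estimates with a fixed level are known, but
with constants depending on the degrees (see \cite{CH}). We show that for $N>n$
the loss can be avoided altogether.

\begin{theorem}\label{main}
For each $d\geq1$ there is an integer $L=L(n,\deg V,d)$ with the following
property. Let $N>n$, let $D_1,\dots,D_q$ be hypersurfaces of degrees $d_j\leq d$
in $N$-subgeneral position in $V$, and let $f:\C\to V$ be algebraically
nondegenerate. Then
\begin{equation}\label{smt}
\big\Vert\ (q-2N+n-1)T_f(r)\leq\sum_{j=1}^q\frac1{d_j}N_f^{[L]}(r,D_j)
+O\big(\log(rT_f(r))\big).
\end{equation}
\end{theorem}

As in Theorem \ref{Nochka}, the level is independent of $N$ and $q$. For
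transcendental $f$ we get the truncated defect relation
$$\sum_j\Big(1-\limsup_{r\to\infty}\frac{N_f^{[L]}(r,D_j)}{d_jT_f(r)}\Big)
\leq 2N-n+1,$$
even for infinite families of hypersurfaces of degree at most $d$.

Cartan's question concerned degenerate curves. For these the level can be taken
independent of the degree of the Zariski closure.

\begin{corollary}\label{cor}
For each $d\geq 1$ there is $L=L(n,\deg V,d)$ with the following property. Let
$N\geq n$ and let $D_1,\dots,D_q$, of degrees at most $d$, be in $N$-subgeneral
position in $V$. Let $f:\C\to V$ be contained in no $D_j$, and let the Zariski
closure of its image have dimension $n_0$, where $1\leq n_0<N$. Then
$$\big\Vert\ (q-2N+n_0-1)T_f(r)\leq\sum_{j=1}^q\frac1{d_j}N_f^{[L]}(r,D_j)
+O\big(\log(rT_f(r))\big).$$
\end{corollary}

Our last result describes the configurations for which the constant is sharp.

\begin{theorem}\label{gap}
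Let $V$, $N>n$, $D_1,\dots,D_q$ and $L$ be as in Theorem \ref{main}. Consider
the condition
\begin{itemize}
\item[$(*)$] some nontrivial algebraic action of $\C^*$ on the normalization of
$V$ preserves the pull-backs of $2N-n+1$ of the $D_j$.
\end{itemize}
If $(*)$ fails, there is $\eta_0>0$, independent of $f$, such that \eqref{smt}
holds with the coefficient $q-2N+n-1+\eta_0$. If $(*)$ holds and $V$ carries an
algebraically nondegenerate entire curve, then it carries one which has defect
$1$ along $2N-n+1$ of the $D_j$.
\end{theorem}

Two things are not achieved here. We give no formula for $L$. Also, our method
does not remove $\epsilon$ when $N=n$ and $f$ is algebraically nondegenerate.
(For simple normal crossing divisors on smooth surfaces, see the recent
level-one theorem of Guo, Hou and Xie \cite{GHX}.)

The proof has three parts. The loss of $\epsilon$ arises when the Chow weight is
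replaced by a Hilbert weight, and it matters only near the extremal cases of
Nochka's inequality. In Section 2 we prove a stability theorem: for $N>n$, these
cases come from certain \emph{special pairs} of subfamilies. In Section 3 we
show that a special pair gives either a $\C^*$-action, for which nothing is
lost, or a ramified covering of $\C^*$. The ramification produces a symmetric
differential which more than repays the loss. In Section 4 we conclude with a
Wronskian of symmetric differentials.

Lemma \ref{chow} (i) and Proposition \ref{weights} are Chow weight versions of
Lemma 2.1 and Proposition 2.4 of Ru and Wang \cite{RW}. For hyperplanes, the
extremal cases with $N>n$ were studied by Toda (see \cite{To}). The idea of
exploiting ramification through derivatives appears, for $n+1$ divisors, in work
of Corvaja and Zannier \cite{CZ} and of Chen, Huynh, Sun and Xie \cite{CHSX}.

Here is an example in $\C P^3$. Take two or more general pencils of surfaces,
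and three general members of each. These surfaces are in $4$-subgeneral
position, so Nochka's constant is $6$. For pencils of planes it is attained,
since the action fixing two of the base lines pointwise satisfies $(*)$. For
pencils of cubics $(*)$ fails, since a smooth cubic surface has finitely many
automorphisms. In that case the sum of the truncated defects is at most
$6-\eta_0$.

\section{Nochka weights and almost extremal families}
In this section and the next, $V\subset\C P^M$ is projectively normal, has
degree $\Delta$ and lies in no hyperplane, so that $M<n+\Delta$. The
$D_j=\{y_j=0\}$ are hyperplanes in $N$-subgeneral position in $V$. The reduction
to this case is made in Section 4. We call a quantity \emph{bounded} if it is
bounded in terms of $n$ and $\Delta$ alone. Put
$$k=N-n,\qquad \kappa=2N-n+1=2k+n+1,\qquad Q=\{1,\dots,q\},$$
and assume $k\geq1$ and $q\geq\kappa$.

For $S\subseteq Q$ let $Z_S=V\cap\bigcap_{j\in S}D_j$ and $c(S)=n-\dim Z_S$,
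where $\dim\varnothing=-1$. Each hyperplane lowers the dimension by at most one,
so
\begin{equation}\label{pos}
c(S)\geq\min\{n+1,\#S-k\}.
\end{equation}
Let $\one_S\in\R^q$ be the indicator vector of $S$. For $t\in\R^q_{\geq0}$ write
$t(S)=\sum_{j\in S}t_j$ and $|t|=t(Q)$. Put
$$\Sigma=\{t\in\R^q_{\geq0}:\ \#\supp t\leq N\}.$$

The map $(y_1:\cdots:y_q)$ is finite on $V$. Its image $Y$ has dimension $n$ and
degree dividing $\Delta$. The Chow form of $Y$ is a polynomial in the
coefficients of $n+1$ linear forms in $y_1,\dots,y_q$. To each of its monomials
attach the vector $\xi$ for which $\xi_j\deg Y$ is the degree of the monomial in
the coefficients of $y_j$. Then $|\xi|=n+1$. Let $P$ be the convex hull of these
vectors. The normalized \emph{Chow weight} is
$$E(t)=\max_{\xi\in P}\xi\cdot t,\qquad E(S):=E(\one_S).$$
It is subadditive, positively homogeneous and nondecreasing, and
$E(\Z^q)\subset\frac1\Delta\Z$.

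We use two standard facts (see \cite{Mu,KSZ,EF}). First, give the monomial
$y^{\mathbf a}$ the weight $\mathbf a\cdot t$, and let $S_Y(m,t)$ be the largest
total weight of a monomial basis of $\C[Y]_m$. Then
\begin{equation}\label{limit}
E(t)=\lim_{m\to\infty}\frac{(n+1)S_Y(m,t)}{m\dim\C[Y]_m}.
\end{equation}
Second, for generic $t$ the terms of least weight of the forms in the ideal
$I_Y$ generate a monomial ideal $\init_tI_Y$. Its zero set is a union of
coordinate subspaces $\C^I$ with $\#I=n+1$. If $m_I>0$ are their multiplicities,
the maximum defining $E(t)$ is attained at
$\xi(t)=\frac1{\deg Y}\sum_Im_I\one_I$.

\begin{lemma}\label{chow}
Let $t\in\R^q_{\geq0}$, $S\subseteq Q$ and $\tau>0$.

$(i)$ If $\supp t\subseteq S$, then $E(t+\tau\one_S)\geq E(t)+\tau c(S)$. In
particular $E(S)\geq c(S)$, and $E(t)\geq\max_jt_j$ for every $t\geq0$.

$(ii)$ If $t\geq\tau\one_S$ and $E(t)=\tau E(S)$, then $Z_S\subseteq D_j$ for
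all $j\in\supp t$. Moreover, $E(S)=n+1$ if and only if $Z_S=\varnothing$.

$(iii)$ There is a bounded $s$ such that every $t\geq0$ can be written as
$t=\sum a_\rho\rho$, with $a_\rho>0$, $\rho\in\{0,\dots,s\}^q\setminus\{0\}$ and
$E(t)=\sum a_\rho E(\rho)$, where all the $\rho$ are nonincreasing for one
ordering of $Q$.
\end{lemma}
\begin{proof}
Let $u\geq0$ have support $S$, let $u'$ be generic and let $\lambda>0$ be small.
The point $\xi=\xi(u+\lambda u')$ satisfies $\xi\cdot u=E(u)$ and corresponds to
the ideal $\init_{u'}\init_uI_Y$. The intersection of this ideal with
$\C[y_j:j\notin S]$ is $\init_{u'}\mathfrak z$, where $\mathfrak z$ is obtained
from $I_Y$ by setting $y_j=0$ for $j\in S$.

$(i)$ The zero set of $\mathfrak z$ is a cone of dimension $n+1-c(S)$. So
$\#(I\setminus S)\leq n+1-c(S)$ for each $I$, and $\xi(S)\geq c(S)$. Taking
$u=t+\tau'\one_S$ with $0<\tau'<\tau$, we get
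$E(t+\tau\one_S)\geq E(u)+(\tau-\tau')c(S)$. Now let $\tau'\to0$.

$(ii)$ Suppose $Z_S\not\subseteq D_j$. Take $u=\one_S$, and let $u'_j$ be the
largest entry of $u'$. If $\xi_j=0$, a power of $y_j$ lies in
$\init_{u'}\mathfrak z$. Being the heaviest monomial of its degree, it lies in
$\mathfrak z$, which is impossible. So $\xi_j>0$ and $\xi(S)=E(S)$. This gives
$E(S)<n+1$. It also gives $E(t)>\tau E(S)$ if $t\geq\tau\one_S$ and $t_j>0$.
Such a $j$ exists whenever $Z_S\neq\varnothing$, so with $(i)$ both assertions
follow.

$(iii)$ We may work in the chamber $t_1\geq\cdots\geq t_q\geq0$. Let $J$ be the
set of $j$ such that $y_j$ is not in the span of $y_1,\dots,y_{j-1}$. Then
$1\in J$ and $\#J\leq M+1$. For generic $t$ in the chamber we have
$y_j\in\init_tI_Y$ for $j\notin J$, so $\xi(t)$ is supported in $J$. Thus the
chamber is cut into cones on which $E$ is linear by inequalities in the $t_j$,
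$j\in J$, with bounded integer coefficients.

Let $\rho$ span an extreme ray of such a cone. Every nonzero value of $\rho$ is
taken on $J$, since otherwise this value could be moved in both directions. So
there are at most $M+1$ such values. They are determined up to a common factor
by linear equations with bounded integer coefficients, and Cramer's rule gives
$s$.
\end{proof}

\begin{proposition}\label{weights}
There is $\omega\in\R^q_{\geq0}$ with the following properties, where
$\Theta=\max_j\omega_j$, $R=\{j:\omega_j<\Theta\}$, $\bar\omega=\one_Q-\omega$
and $\sigma(t)=E(t)-\omega\cdot t$.

$(i)$ If $R\subseteq J$, then $\omega(J)=n+1-\Theta(\kappa-\#J)$ and
$\bar\omega(J)=2k-(1-\Theta)(\kappa-\#J)$.

$(ii)$ The vector $t^*=\Theta\one_Q-\omega$ lies in $\Sigma$ and has
$\sigma(t^*)=0$. Also $1-\Theta\geq\frac1{n+3}$.

$(iii)$ $\sigma\geq0$ on $\Sigma$. If $t\in\Sigma\cap\Z^q$, then
$\bar\omega(\supp t)\leq k+\sigma(t)$.
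\end{proposition}
\begin{proof}
For $\#J=\kappa$ let $P_J=\{\xi\in P:\supp\xi\subseteq J\}$. If $t\geq0$ is
supported in $J$, then $E(t+\one_J)=E(t)+n+1$ by Lemma \ref{chow} (i). Hence
$P_J\neq\varnothing$ and $E(t)=\max_{\xi\in P_J}\xi\cdot t$.

Let $\omega^J$ be the point of $P_J$ of least Euclidean norm, and choose $J_0$
for which this norm is largest. Let $\Theta$ be the largest entry of
$\omega^{J_0}$. Put $\omega=\omega^{J_0}$ on $J_0$ and $\omega_j=\Theta$
elsewhere. Then $(i)$ holds and $\#R<\kappa$. On $P_{J_0}$ the function
$\xi\mapsto\xi\cdot\omega$ is minimal at $\omega^{J_0}$, so
$$E(t^*)=\Theta(n+1)-\omega^{J_0}\cdot\omega^{J_0}=\omega\cdot t^*.$$

Let $J\supseteq R$ with $\#J=\kappa$, and let $\omega'$ be the restriction of
$\omega$ to $J$. It has the same norm as $\omega^{J_0}$, hence at least that of
$\omega^J$. Also
$\omega'\cdot\omega^J\geq\Theta(n+1)-E(t^*)=\omega'\cdot\omega'$. By the
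Cauchy--Schwarz inequality, $\omega'=\omega^J\in P$. Therefore
\begin{equation}\label{small}
\sigma(t)\geq0\quad\text{if }t\geq0\text{ and }\#(R\cup\supp t)\leq\kappa.
\end{equation}

If $S=\supp t$ and $0<\tau\leq\min_{j\in S}t_j$, Lemma \ref{chow} (i) gives
\begin{equation}\label{peel}
\sigma(t)\geq\sigma(t-\tau\one_S)+\tau\big(c(S)-\omega(S)\big).
\end{equation}
For $t=t^*$, \eqref{small} and \eqref{peel} yield $c(R)\leq\omega(R)<n+1$. By
\eqref{pos}, $\#R\leq N$ and $\bar\omega(R)\leq k$. Now $(i)$ with $J=R$ gives
$1-\Theta\geq k/\kappa\geq1/(n+3)$. This proves $(ii)$.

Let $t\in\Sigma$ have support $S$. By \eqref{pos},
$c(S)-\omega(S)\geq\bar\omega(S)-k$. If $\#(R\cup S)>\kappa$, then
$\bar\omega(S)\geq\bar\omega(R\cup S)-k\geq k$. So \eqref{small}, \eqref{peel}
and induction on $\#S$ give $\sigma(t)\geq0$. The last assertion follows from
\eqref{peel} with $\tau=1$.
\end{proof}

\begin{definition}
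A pair $(A,B)$ of nonempty subsets of $Q$ is special if
$Z_{A\cup B}=\varnothing$ and $E(A)+E(B)=n+1$.
\end{definition}

The two sets are then disjoint, since
$n+1\geq E(\one_A+\one_B)\geq E(A\cap B)+n+1$.

Given a function $\gamma\geq0$ on the nonempty subsets of $Q$, put
\begin{equation}\label{Gamma}
\Gamma(t)=\max_B\ \gamma(B)\min_{j\in B}t_j.
\end{equation}
The next proposition is the stability theorem.

\begin{proposition}\label{stab}
There is a bounded constant $C$ with the following property. Let
$t^1,\dots,t^p\in\Sigma$ satisfy $\sum_it^i\leq\one_Q$ and $\sum_i|t^i|=\kappa$.
Then
$$\delta:=\sum_iE(t^i)-(n+1)\geq0.$$
If $C\delta<1$, then for every $\gamma$ there is a special pair $(A,B)$ with
$$\sum_i\Gamma(t^i)\geq(1-C\delta)\big(\gamma(A)+\gamma(B)\big).$$
If $\delta=0$, the pair can be chosen with $\#A+\#B=\kappa$.
\end{proposition}
\begin{proof}
Decompose each $t^i$ by Lemma \ref{chow} (iii), and collect all terms
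$a_\rho\rho$ in one list. Since $|t^*|=\Theta\kappa-(n+1)$, we have
$$\delta=\sum_\rho a_\rho\sigma(\rho)+t^*\cdot\Big(\one_Q-\sum_it^i\Big)\geq0.$$
Fix $\eta>0$, small in terms of $n$ and $\Delta$. Taking $C\geq\eta^{-2}$, we
may assume $\delta\leq\eta^2$. Call $\rho$ \emph{good} if
$\sigma(\rho)\leq\eta$. We have $\sum a_\rho\leq n+2$, because $E(\rho)\geq1$.
The terms which are not good contribute to $\kappa=\sum a_\rho|\rho|$ at most
\begin{equation}\label{bad}
sN\delta/\eta\leq s(n+1)k\delta/\eta\leq k/2.
\end{equation}

Write $x\approx x'$ if $|x-x'|$ is at most a bounded multiple of $\eta$. A set
$S$ is \emph{negligible} if $\omega(S)\approx0$, and ``almost everywhere'' means
outside a negligible set. A nonzero $t\in\Sigma\cap\Z^q$ is \emph{tight} if its
entries are bounded and $\sigma(t)\approx0$. The constants in these notions do
not depend on $\eta$, and they are enlarged only a bounded number of times. For
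elements of $\frac1\Delta\Z$, the relation $\approx$ implies equality.

\medskip
{\bf Step 1.} {\it Let $t,t'$ be tight, with supports $S,S'$. Suppose that
$J=S\cup S'$ contains $R$ and that $\#J>N$. Then $\omega(J)\approx n+1$, the set
$S\cap S'$ is negligible, and $t$ equals a positive constant almost everywhere
on $S$.}

By Proposition \ref{weights}, $\bar\omega(J)\leq2k+O(\eta)$. Hence
$\#J\leq\kappa$ and $\omega(J)\leq n+1$. Put $u=t+(1+\max_jt_j)t'$ and let
$\tau$ be the $(N+1)$-th largest entry of $u$. Then $1\leq\tau\leq\max_jt_j$. We
have
$$u=u'+\sum_{i=1}^\tau\one_{J_i},\qquad J_i=S'\cup\{j:t_j\geq i\},$$
where $u'\in\Sigma$ has support $S''=S'\cup\{j:t_j>\tau\}$. Since $\#J_i>N$,
\eqref{peel} gives
$$O(\eta)\geq\sigma(u)\geq\sigma(u')+\sum_{i=1}^\tau\big(n+1-\omega(J_i)\big).$$
All terms on the right are nonnegative. So $u'$ is tight and
$\omega(J_\tau)\approx\omega(J)\approx n+1$. By Proposition \ref{weights} again,
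$$\bar\omega(S\cap S'')=\bar\omega(S)+\bar\omega(S'')-\bar\omega(J)
\leq(1-\Theta)(\kappa-\#J)+O(\eta).$$
As $\omega\leq\frac\Theta{1-\Theta}\bar\omega$, we get
$\omega(S\cap S'')\leq n+1-\omega(J)+O(\eta)\approx0$. Finally, $t_j=\tau$ for
all $j\in S$ outside $(S\cap S'')\cup(J\setminus J_\tau)$.

\medskip
{\bf Step 2.} {\it There are tight vectors $v^0,v^1$, with supports $S_0,S_1$,
such that $R\subseteq S_0$ and $\#(S_0\cup S_1)>N$.}

Decomposing $t^*$ by Lemma \ref{chow} (iii), we find $v\in\{0,\dots,s\}^q$ with
support $R$ and $\sigma(v)=0$. As long as $\#\supp v\leq N$, the entries of
$\sum t^i$ outside $\supp v$ add up to more than $k$. By \eqref{bad}, some good
$\rho$ then has at least $k/(2s(n+2))$ nonzero entries outside $\supp v$.
Replace $v$ by $v+\rho$. Since $N\leq(n+1)k$, the vector leaves $\Sigma$ after a
bounded number of steps. Let $v^0$ be its last value in $\Sigma$, and let $v^1$
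be the last $\rho$.

\medskip
{\bf Step 3: blocks.}
Let $t$ be tight with support $S$. We say that $t$ has type I if
$\#(S_0\cup S)\leq N$, and type II otherwise.

For type II, apply Step 1 to $(t,v^0)$. It shows that $S\cap S_0$ is negligible,
that $\omega(S)\approx n+1-\omega(S_0)$, and that $t$ equals an integer
$\tau_t\geq1$ almost everywhere on $S$.

For type I, apply Step 1 to $(v^0,v^1)$ and to $(v^0+t,v^1)$. It shows that
$S\setminus S_0$ is negligible and that $t$ equals an integer $\tau_t$ almost
everywhere on $S_0$. Here $\tau_t\geq1$, because
$\omega\cdot t\approx E(t)\geq1$.

In both cases we call $B_t=\{j:t_j\geq\tau_t\}$ the \emph{block} of $t$. We have
$$E(t)\approx\omega\cdot t\approx\tau_t\,\omega(B_t)\leq\tau_tE(B_t)\leq E(t),$$
and so
\begin{equation}\label{block}
E(t)=\tau_tE(B_t),\qquad E(B_t)\approx\omega(B_t).
\end{equation}
Both types occur, by Step 2. Thus $E(B_t)$ takes one value $\alpha$ for type I
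and one value $\beta$ for type II, and $\alpha+\beta=n+1$. In particular
$\alpha,\beta\leq n$, so $Z_B\neq\varnothing$ for every block $B$. We need three
properties of blocks.

(a) {\it Blocks $B,B'$ of different types form a special pair.} Indeed,
$\omega(B\cup B')\approx n+1$. If $\#(B\cup B')\leq N$, then $\sigma\geq0$ gives
$E(B\cup B')=n+1$. So $Z_{B\cup B'}=\varnothing$ in any case.

(b) {\it $\max_jt_j=\tau_t$.} Let $B'$ be a block of the other type. If
$t_j>\tau_t$, then (a), \eqref{block} and Lemma \ref{chow} (i) give the
contradiction
$$\tau_t(n+1)=E(t)+\tau_tE(B')\geq
E\big(\one_{\{j\}}+\tau_t\one_{B_t\cup B'}\big)\geq1+\tau_t(n+1).$$

(c) {\it If $B,B'$ are blocks of good vectors, then $Z_B$ and $Z_{B'}$ are
disjoint or equal.} If they meet, then $t=2\cdot\one_B+\one_{B'}$ is tight. It
is almost everywhere constant on $B\cup B'$, and neither $B$ nor $B'$ is
negligible. So $\tau_t=3$ and $B_t=B\cap B'$. By \eqref{block} and Lemma
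\ref{chow} (ii), $Z_{B\cap B'}\subseteq Z_{B\cup B'}$. Hence $Z_B=Z_{B'}$.

\medskip
{\bf Step 4: counting.}
From now on $\eta$ is fixed and is absorbed in the implied constants. Group the
good $\rho$ into classes according to the set $Z=Z_{B_\rho}$. By (a), each class
has one type. Let $\beta_Z\in\{\alpha,\beta\}$ be the corresponding value, and
put
$$x_Z=\sum a_\rho\tau_\rho,\qquad \bar x_Z=\min\{1,x_Z\},\qquad
\gamma_Z=\min\gamma(B_\rho),$$
where $\rho$ runs over the class. The good $\rho$ coming from one $t^i$ have
nested blocks, so by (c) they lie in one class. Using the smallest of these
blocks in \eqref{Gamma}, we get
\begin{equation}\label{G}
\sum_i\Gamma(t^i)\geq\sum_Z\gamma_Z\bar x_Z.
\end{equation}

By \eqref{block} and Lemma \ref{chow} (ii), the vectors of the class $Z$ are
supported in $S_Z=\{j:Z\subseteq D_j\}$. By \eqref{pos} and Lemma \ref{chow}
(i), $\#S_Z\leq k+n-\dim Z\leq k+\beta_Z$. By (b), each entry of the sum of the
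$a_\rho\rho$ over the class is at most $\bar x_Z$. With \eqref{bad} we obtain
\begin{equation}\label{count}
\sum_Z(k+\beta_Z)\bar x_Z\geq\kappa-O(k\delta),\qquad
\sum_Z\beta_Zx_Z\leq n+1+\delta.
\end{equation}
It follows that $X:=\sum_Z\bar x_Z\geq2-O(\delta)$. Enlarging $C$, we may assume
that the error terms $O(\delta)$ here and below are less than $1$.

{\bf Case 1:} $\alpha=\beta$. There are at least two classes, and by (c) blocks
from distinct classes form special pairs. Let $g\leq g'$ be the two smallest of
the numbers $\gamma_Z$. Since $\bar x_Z\leq1$, the right side of \eqref{G} is at
least $g+g'(X-1)\geq(g+g')(1-O(\delta))$.

{\bf Case 2:} $\alpha\neq\beta$. Call the two values $\beta_1<\beta_2$, and
split $X=X_1+X_2$ accordingly. Blocks $B,B'$ from distinct classes satisfy
$E(B)+E(B')\geq E(B\cup B')=n+1$. So at most one class has the value $\beta_1$.
Hence $X_1\leq1$ and $X_2\geq1-O(\delta)$. Insert $X_2\geq2-X_1-O(\delta)$ in the
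second inequality of \eqref{count}. This gives
$(\beta_2-\beta_1)(1-X_1)\leq O(\delta)$, and so $X_1\geq1-O(\delta)$. Now
\eqref{G} and (a) give the required inequality.

Finally let $\delta=0$. Then all $\rho$ are good and $\sum\beta_Zx_Z=n+1$. In
both cases it follows that $\sum x_Z=2$. Hence
$$\sum a_\rho\tau_\rho\big(k+E(B_\rho)\big)=\kappa=\sum a_\rho|\rho|.$$
Since $\rho\leq\tau_\rho\one_{S_Z}$ and $\#S_Z\leq k+E(B_\rho)$, this forces
$\#B_\rho=k+E(B_\rho)$ for all $\rho$. So the special pair found above has
$\kappa$ elements in all.
\end{proof}

\section{Some lemmas}
We shall use two standard principles of uniformity.

(U1) Consider polynomial rings in a bounded number of variables, and ideals,
modules and homomorphisms given by boundedly many polynomials of bounded degree.
Then kernels, minimal primes, and initial ideals and modules for all monomial
orders are generated in bounded degree \cite{Se,DS,Du}. In the graded case the
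Hilbert functions therefore belong to a finite list depending only on $n$ and
$\Delta$. This applies in particular to the ideal of $V$.

(U2) If a constructible set over $\C$ is the union of an increasing sequence of
constructible subsets, then it equals one of them.

Let $\mathcal R$ be the homogeneous coordinate ring of $V$, $F$ its fraction
field, and $K=\C(V)$. For nonzero linear forms $x,y$ put
$$[x,y]=xy\,\frac{d(y/x)}{y/x}\in F\otimes_K\Omega_{K/\C}.$$
This expression is bilinear in $x$ and $y$. Let
$\mathcal A=\bigoplus\mathcal A^l_m$ be the $\mathcal R$-subalgebra of
$F\otimes_K\Sym\Omega_{K/\C}$ generated by these brackets. Here $l$ is the
\emph{order} and $m$ the \emph{degree}, so that $[x,y]\in\mathcal A^1_2$. Write
$\mathcal A^l=\bigoplus_m\mathcal A^l_m$. The ring $\mathcal A$ is a domain of
dimension $2n+1$. It consists of functions on the tangent bundle of the smooth
part of the cone over $V$, and by (U1) it has a presentation of bounded degree.

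Let $f:\C\to V$ be algebraically nondegenerate. Substituting a reduced
representation of $f$, and $d/dz$ for $d$, we obtain an entire function $u(f)$
for each $u\in\mathcal A$.

\begin{definition}\label{wt}
Let $S\subseteq Q$ be nonempty and $w\in\frac1\Delta\Z_{\geq0}$. A form
$a\in\mathcal R_m$ has weight $w$ along $S$ if it satisfies an equation
$$a^e+c_1a^{e-1}+\cdots+c_e=0,\qquad
c_i\in\mathcal R_{im}\cap(y_j:j\in S)^{\lceil iw\rceil}.$$
An element of $\mathcal A^l_m$ has weight $w$ along $S$ if it is a sum of terms
$a\frac{d\phi_1}{\phi_1}\cdots\frac{d\phi_l}{\phi_l}$, with such forms $a$ and
with $\phi_i\in K^*$.
\end{definition}

The condition on $a$ says that $aX^w$ is integral over the ring
$\bigoplus_{w'}(y_j:j\in S)^{\lceil w'\rceil}X^{w'}$. Hence weights add under
multiplication. Every form has weight $0$, the $y_j$ with $j\in S$ have weight
$1$, and $[x,y]$ has the sum of the weights of $x$ and $y$.

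Let $(A,B)$ be a special pair. If an element of degree $m$ is given with weights
$w^A$ along $A$ and $w^B$ along $B$, we call $w^A+w^B-m$ its \emph{excess}. For
$i,j\in A\cup B$, the elements $y_j$ and $[y_i,y_j]$ have excess $0$.

\begin{lemma}\label{dich}
For every special pair $(A,B)$, one of the following holds.

$(a)$ $\mathcal R_1$ has a basis of elements of excess $0$, and a nontrivial
$\C^*$-action on $V$ preserves $V\cap D_j$ for all $j\in A\cup B$.

$(b)$ There is $\Xi\in\mathcal A$, of bounded order and degree and of excess
$1$, such that $\Xi(f)\not\equiv0$ for every algebraically nondegenerate $f$.
\end{lemma}
\begin{proof}
Let $\mathcal S=\C[y_j:j\in A\cup B]\subseteq\mathcal R$. It is the coordinate
ring of a projection $Y'$ of $Y$, and $\mathcal R$ is finite over $\mathcal S$.
Restrict the Chow form of $Y$ to linear forms in these $y_j$. The result has the
same zeros as the Chow form of $Y'$, so it is a constant times a power of that
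form. Its monomials give points $\xi\in P$ with $\xi(A)+\xi(B)=n+1$, hence with
$\xi(A)=E(A)$. Thus $Y'$ is invariant when all $y_j$, $j\in A$, are multiplied
by the same scalar. This means that $\mathcal S$ is bigraded, by the degrees in
the variables of $A$ and of $B$.

Let $K_0$ be the field of quotients of elements of $\mathcal S$ of equal
bidegree. Fix $i_0\in A$ and $j_0\in B$, and put $\zeta=y_{i_0}/y_{j_0}$. Then
$\C(Y')=K_0(\zeta)$ with $\zeta$ transcendental over $K_0$, and
$[K:K_0(\zeta)]$ divides $\Delta$. We regard $K$ as a function field in one
variable over $K_0$.

{\bf Case 1:} $K/K_0(\zeta)$ is unramified outside $\zeta=0,\infty$.

Let $K_1$ be the algebraic closure of $K_0$ in $K$, and let $e=[K:K_1(\zeta)]$.
By the Hurwitz formula, $K/K_1$ has genus $0$, and $\zeta$ has a single zero and
a single pole, both of degree one. So $K=K_1(\zeta_1)$ with
$\zeta_1^e/\zeta\in K_1$. Grade the normal ring
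$K_1[\zeta_1^{\pm1},y_{j_0}^{\pm1}]$ by giving $\zeta_1$ the grade $1/e$, and
$K_1$ and $y_{j_0}$ the grade $0$. This extends the $A$-degree on $\mathcal S$.
The integral closure of $\mathcal S$ in this ring is $\mathcal R$, which is
therefore a graded subring. The grading defines the action in $(a)$.

Let $x\in\mathcal R_1$ have grade $\chi$. It satisfies an integral equation over
$\mathcal S$ whose $i$-th coefficient has bidegree $(i\chi,i-i\chi)$. So
$0\leq\chi\leq1$, and $x$ has weights $\chi$ along $A$ and $1-\chi$ along $B$.
Thus $(a)$ holds.

{\bf Case 2:} some place $\mathfrak P$ of $K$ is ramified over a monic
irreducible polynomial $G\in K_0[\zeta]$ with $G\neq\zeta$.

Put
$$\Pi=\prod_{G(\vartheta)=0}
\Big(\frac{d\zeta}\zeta-\frac{d\vartheta}\vartheta\Big).$$
By Galois invariance, $\Pi$ is a polynomial in $d\zeta/\zeta$ with coefficients
in $\Sym\Omega_{K_0/\C}$. Consider the $K_0[\zeta^{\pm1}]$-algebra generated by
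$\Omega_{K_0/\C}$ and $d\zeta/\zeta$, and identify $K_0[\zeta^{\pm1}]/(G)$ with
$K_0(\vartheta)$. Modulo $G(\zeta)$, the total differential $d(G(\zeta))$ becomes
$\vartheta G'(\vartheta)(d\zeta/\zeta-d\vartheta/\vartheta)$, which divides
$\Pi$. Hence $\Pi$ lies in the ideal generated by $G(\zeta)$ and $d(G(\zeta))$.

Let $\mathcal O_A$ and $\mathcal O_B$ be the integral closures of $K_0[\zeta]$
and $K_0[\zeta^{-1}]$ in $K$. For either of these Dedekind rings $\mathcal O$,
let $\mathcal D(\mathcal O)$ be the $\mathcal O$-algebra generated by
$d\zeta/\zeta$ and the $da$, $a\in\mathcal O$. We claim that
$\Pi\in\mathfrak P\,\mathcal D(\mathcal O)$. It suffices to check this after
localizing at $\mathfrak P$. There $\zeta$ is a unit and
$G(\zeta)\in\mathfrak P^2$, so both $G(\zeta)$ and $d(G(\zeta))$ lie in
$\mathfrak P\,\mathcal D(\mathcal O)_{\mathfrak P}$. This proves the claim.

By the Riemann--Roch theorem there is $\psi\in K^*$, with no pole except one of
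some order $e$ at $\mathfrak P$, such that $\psi/\zeta$ is regular at the zeros
of $\zeta$. Then $\psi\mathfrak P^e$ lies in $\zeta\mathcal O_A$, respectively in
$\mathcal O_B$. Therefore
\begin{equation}\label{gain}
\psi\Pi^e\in\zeta\,\mathcal D(\mathcal O_A)\cap\mathcal D(\mathcal O_B).
\end{equation}

We now clear denominators. Let $a\in\mathcal O_A$, and let $c_i\in K_0[\zeta]$ be
the coefficients of an integral equation for $a$. Let $h\in\mathcal S$ be
nonzero, of bidegree $(b,b')$, with all $hc_i\in\mathcal S$. Then
$h^ic_i\in(y_j:j\in A)^{ib}$. So $ha$ lies in $\mathcal R$ and has weight $b$
along $A$, and $(y_{j_0}h)\zeta a=y_{i_0}ha$ has weight $b+1$ along $A$. In the
same way, elements of $\mathcal O_B$ give forms of weight $b'$ along $B$. Note
also that $da=a\cdot da/a$, and that $h^2d(a_1/h)\in\mathcal A^1$ for forms
$a_1,h$ of equal degree. Hence, for a sufficiently divisible $h$ of bidegree
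$(b,b')$, the element
\begin{equation}\label{Xi}
\Xi=h\psi\Pi^e
\end{equation}
lies in $\mathcal A$ and has degree $b+b'$. By \eqref{gain} it has weights $b+1$
along $A$ and $b'$ along $B$. So its excess is $1$.

Suppose $\Xi(f)\equiv0$. On a small disc, one factor of $\Pi$ vanishes along
$f$, so $\vartheta(f)=c\,\zeta(f)$ for a constant $c\neq0$. Then the nonzero
rational function $G(c\zeta)$ vanishes along $f$, and $f$ is degenerate.

It remains to bound the order and the degree. After the first paragraph we used
only that $\mathcal S$ is bigraded and that $\mathcal R$ is normal and finite
over $\mathcal S$. All the data depend only on $V$ and on bases of the spans of
$\{y_j\}_{j\in A}$ and $\{y_j\}_{j\in B}$. The triples with these properties
form a constructible set, depending only on $n$ and $\Delta$.

For an integer $s'$, consider the triples for which Case 1 or Case 2 has a
certificate consisting of at most $s'$ polynomials of degree at most $s'$. In
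Case 1, a certificate consists of the basis, its grades and its integral
equations. In Case 2, it consists of $h$, $\psi$, $e\leq s'$, a monic $G$ with
simple nonzero roots, an expression of \eqref{Xi} in the generators of
$\mathcal A$, and the identities required by Definition \ref{wt}. By Chevalley's
theorem these triples form a constructible subset. We have shown that the
subsets exhaust the set as $s'\to\infty$. By (U2), a bounded $s'$ suffices.
\end{proof}

From now on $1/\epsilon$ is a bounded integer greater than $1$, to be chosen in
Section 4. Let $\mathfrak p\subset\mathcal A$ be a prime ideal, homogeneous for
order and degree, with $\mathfrak p\cap\mathcal R=0$ and
$\mathcal A^1\not\subseteq\mathfrak p$. Then
$\mathcal M=\mathcal A^l/(\mathfrak p\cap\mathcal A^l)$ is a nonzero
torsion-free graded $\mathcal R$-module. Let $g_1,\dots,g_p$ be homogeneous
generators of $\mathcal A^l$ over $\C[y_1,\dots,y_q]$. For $t\in\R^q_{\geq0}$
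and $w\in\R^p_{\geq0}$, give the monomial $y^{\mathbf a}g_i$ the weight
$\mathbf a\cdot t+w_i$. Let $\Psi_m(t,w)$ be $\frac{n+1}m$ times the largest
mean weight of a basis of $\mathcal M_m$ consisting of such monomials.

\begin{lemma}\label{mono}
Suppose that $l$, $p$ and the $\deg g_i$ are bounded, and that $\mathfrak p$ is
generated in bounded order and degree. Then there is a bounded $m_0$ such that,
for $m\geq m_0$ and every $w$, the function
$t\mapsto\Psi_m(t,w)-(1-\epsilon)E(t)$ is nondecreasing in each variable.
\end{lemma}
\begin{proof}
Some of the $g_i$ freely generate a $\C[Y]$-submodule $\mathcal M'$ with
$h\mathcal M\subseteq\mathcal M'$ for a form $h\neq0$. The injections
$\mathcal M'\to\mathcal M$ and $h:\mathcal M\to\mathcal M'$ respect the
filtrations given by $\mathbf a\cdot t$, and their cokernels have dimension
$o(m^n)$ in degree $m$. The contribution of $w$ to $\Psi_m$ tends to $0$. So
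\eqref{limit} gives $\Psi_m(t,w)\to E(t)$.

For generic $(t,w)$, the best basis in each degree consists of the monomials
which are not the lightest term of any homogeneous relation. As in the proof of
Lemma \ref{chow} (iii), they involve only a set of at most $M+1$ of the $y_j$,
spanning all the others. By (U1), after renumbering these variables, they form
the complement of a monomial submodule taken from a finite list depending only
on $n$ and $\Delta$. This submodule is locally constant for $(t,w)$ outside
finitely many hyperplanes.

On each of the resulting open cones, $\Psi_m$ is linear. Its gradient
$\xi_m\geq0$ with respect to $t$ is $\frac{n+1}m$ times the mean of the
exponents $\mathbf a$. By the first paragraph, $\xi_m$ tends to the gradient
$\xi$ of $E$. The sequences $(\xi_m)$ come from a finite list, so
$\xi_m\geq(1-\epsilon)\xi$ for all $m$ beyond a bounded $m_0$. The lemma follows
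by continuity.
\end{proof}

\begin{lemma}\label{key}
Let $f:\C\to V$ be algebraically nondegenerate. There are bounded $l,m$, a
finite family $\mathcal U$ in $\mathcal A^l_m$ and a function $\gamma\geq0$ with
the following properties.

$(i)$ Each $u\in\mathcal U$ is given as $y^{\mathbf a}g$, where $g$ has some
weight $w$ along some set $B$. We put
$w_u(t)=\mathbf a\cdot t+w\min_{j\in B}t_j$.

$(ii)$ For every $t\geq0$ there are $u_1,\dots,u_H\in\mathcal U$ such that the
$u_i(f)$ form a basis of $\{u(f):u\in\mathcal A^l_m\}$ and
$$\frac{n+1}{mH}\sum_{i=1}^Hw_{u_i}(t)\geq
\Psi(t):=(1-\epsilon)E(t)+\epsilon(n+1)\Gamma(t).$$

$(iii)$ For each special pair, $\gamma(A)+\gamma(B)\geq1$. The inequality is
strict unless $(a)$ of Lemma \ref{dich} holds. The values of $\gamma$ lie in a
finite set independent of $f$.
\end{lemma}
\begin{proof}
Put $\mu=2^n(\Delta+1)$. Fix a bounded even $l>0$ which is at least $2\mu$ times
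the order of every $\Xi$ in Lemma \ref{dich}. Let $\mathfrak p_f$ be the prime
ideal of $\mathcal A$ generated by the bihomogeneous $u$ with $u(f)\equiv0$. We
first work with any bihomogeneous prime $\mathfrak p\subseteq\mathfrak p_f$
generated in bounded order and degree.

Let $(A,B)$ be special, and let $\mathcal S$ be as in Lemma \ref{dich}. We
construct a bounded list of generators of $\mathcal A^l$ over $\mathcal S$, of
bounded degrees, with vectors of weights $w^A$ and $w^B$, such that
\begin{equation}\label{pair}
\Psi_m(\one_A,w^A)+\Psi_m(\one_B,w^B)\geq n+1
\end{equation}
for all $m$ beyond a bounded number. It is enough to find a monomial basis of
$\mathcal M_m$ with nonnegative total excess. A positive total excess gives
strict inequality.

Let $x_0,\dots,x_M$ be a basis of $\mathcal R_1$. By (U1), $\mathcal A^l$ is
generated over $\mathcal S$ by the products of $l$ brackets $[x_i,x_j]$ with
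monomials $x^{\mathbf b}$ of bounded degree. If $(a)$ holds, we take the basis
given there. Then all these generators have excess $0$, and so do their products
with monomials of $\mathcal S$. This proves \eqref{pair}.

If $(a)$ fails, we give these generators the weights $0$, and we add to the list
all elements of order $l$ of the two forms
$$x^{\mathbf b}\,\Xi^\mu\,\theta\qquad\text{and}\qquad x^{\mathbf b}\,\theta,
\qquad\deg x^{\mathbf b}\leq\Delta.$$
Here $\theta$ is a product of brackets $[y_i,y_j]$, with $y_i,y_j$ taken from a
fixed basis of $\mathcal S_1$ indexed by a subset of $A\cup B$. The excesses are
at least $\mu-\Delta$ and $-\Delta$ respectively.

The ring $\mathcal E=F\otimes_{\mathcal R}\mathcal A/\mathfrak p$, graded by
order, is a domain and a quotient of a polynomial ring in $n$ variables over
$F$. Since $\mathcal E^1\neq0$, the dimension of $\mathcal E^i$ is nondecreasing
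in $i$. For any monomial order, a standard monomial is the square of a standard
monomial times a squarefree monomial. Hence
$\dim\mathcal E^l\leq2^n\dim\mathcal E^{l/2}$.

Let $F'$ be the fraction field of $\mathcal S$. The $x^{\mathbf b}$ span $F$
over $F'$, and the $[y_i,y_j]$ span $\mathcal E^1$ over $F$. So the elements of
the second form span $\mathcal E^l$ over $F'$. As $\Xi\notin\mathfrak p$, those
of the first form span a subspace whose dimension is at least $2^{-n}$ times the
total. We can thus choose from the list an $F'$-basis $e_1,e_2,\dots$ of
$\mathcal E^l$ with mean excess at least $2^{-n}\mu-\Delta=1$.

Take a monomial basis of $\bigoplus_i\mathcal S_{m-\deg e_i}\,e_i$, and complete
it to a basis of $\mathcal M_m$ by products of generators with monomials of
$\mathcal S$. We add $O(m^{n-1})$ elements, each of excess at least $-O(1)$. So
the total excess is at least $m^n/n!-O(m^{n-1})$. The implied constants are
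bounded, by (U1) applied to the Hilbert functions of $\mathcal S$ and
$\mathcal M$. This proves \eqref{pair} with strict inequality.

Now fix a bounded $m$ for which \eqref{pair} holds for all special pairs, and
for which Lemma \ref{mono} applies to all their lists. We also require Lemma
\ref{mono} for one further list of generators, with weights $0$.

Suppose that $\mathfrak p\cap\mathcal A^l_m\neq\mathfrak p_f\cap\mathcal A^l_m$.
Choose $u$ in the difference, replace $\mathfrak p$ by a minimal prime over
$\mathfrak p+(u)$ contained in $\mathfrak p_f$, and start again. By (U1), the
new prime is generated in bounded order and degree. Starting from
$\mathfrak p=0$, this happens at most $2n+1$ times. So we may assume that
$u\mapsto u(f)$ is injective on $\mathcal M_m$.

For a set $B$ belonging to a special pair, put
$$\gamma(B)=\max\frac{\Psi_m(\one_B,w^B)-(1-\epsilon)E(B)}{\epsilon(n+1)},$$
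the maximum being over the special pairs containing $B$. For other sets put
$\gamma(B)=0$. By Lemma \ref{mono}, $\gamma\geq0$. Its values are rational, with
bounded numerators and denominators. So $(iii)$ follows from \eqref{pair}.

Let $\mathcal U$ consist of the monomials of degree $m$ from all the lists, each
taken with each of its assigned weights. Let $t\geq0$, let $B$ belong to a
special pair, and put $\tau=\min_{j\in B}t_j$. Since $t\geq\tau\one_B$, Lemma
\ref{mono} gives
$$\Psi_m(t,\tau w^B)-(1-\epsilon)E(t)\geq
\tau\big(\Psi_m(\one_B,w^B)-(1-\epsilon)E(B)\big).$$
This proves $(ii)$ when $\Gamma(t)>0$. When $\Gamma(t)=0$, use the list with
weights $0$, for which $\Psi_m(t,0)\geq(1-\epsilon)E(t)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We may assume $q\geq\kappa$. We first reduce to the setting of Section 2.
Replace $\C P^M$ by the span of $V$. The varieties of given dimension and degree
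then form finitely many algebraic families, and after stratifying the bases so
do their normalizations. Hence there is a multiple $d'$ of $d!$, depending only
on $n$, $\deg V$ and $d$, such that the pull-back of $\mathcal O(d')$ embeds the
normalization of $V$ as a projectively normal variety. Its degree is
$\Delta=d'^n\deg V$.

The curve $f$ lifts to this variety, and the divisors $(d'/d_j)D_j$ become
hyperplane sections. The characteristic function is multiplied by $d'$, up to
$O(1)$, and $N_f^{[L]}(r,D_j)$ is multiplied by at most $d'/d_j$. So it suffices
to prove \eqref{smt} in the setting of Section 2.

Let $C$ be as in Proposition \ref{stab}, and choose $\epsilon$ with
$\epsilon(1+(n+1)C)\leq\frac12$. Apply Lemma \ref{key}, and let $L$ be an upper
bound for $\Delta(l+H)$ depending only on $n$ and $\Delta$.

\medskip
{\bf Step 1: a linear program.}
Cover $\Sigma$ by finitely many closed polyhedral cones
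$\Sigma_i\subseteq\Sigma$ on which $\Psi$ is linear. Let $\kappa^*$ be the
maximum of $\sum_i|t^i|$ under the conditions
\begin{equation}\label{LP}
t^i\in\Sigma_i,\qquad\sum_it^i\leq\one_Q,\qquad\sum_i\Psi(t^i)\leq n+1.
\end{equation}
Suppose that the first two conditions hold and that $\sum|t^i|=\kappa$. By
Proposition \ref{stab} and Lemma \ref{key} (iii),
$\sum\Gamma(t^i)\geq1-C\delta$. Hence
\begin{equation}\label{exact}
\sum_i\Psi(t^i)\geq(1-\epsilon)(n+1+\delta)+\epsilon(n+1)(1-C\delta)
\geq n+1+\frac\delta2.
\end{equation}
If $\kappa^*>\kappa$, multiplying an optimal solution by $\kappa/\kappa^*$ would
contradict \eqref{exact}. So $\kappa^*\leq\kappa$.

\medskip
{\bf Step 2: the Wronskian.}
Normalize the $y_j$ so that $\lambda_j=\log(\Vert f\Vert/|y_j(f)|)\geq0$, and
put $\nu_j=\nu_{y_j(f)}$. By compactness of $V$, there is $C_1>0$ such that at
each point at most $N$ of the $\lambda_j$ exceed $C_1$. So the vectors
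$$t(z)=\big((\lambda_j(z)-C_1)^+\big)_j,\qquad
t'(z)=\big((\nu_j(z)-L)^+\big)_j$$
lie in $\Sigma$, the first being defined outside a discrete set.

Let $W\not\equiv0$ be the Wronskian of a basis of
$\{u(f):u\in\mathcal A^l_m\}$. Up to a constant factor, it does not depend on
the basis. We write $\Lambda$ for any nonnegative function whose mean over
$|z|=r$ is $O(\log(rT_f(r)))$ outside a set of finite measure. Definition
\ref{wt} and the lemma on the logarithmic derivative give, for
$u\in\mathcal U$,
\begin{equation}\label{est}
\log|u(f)|\leq m\log\Vert f\Vert-w_u(t(z))+\Lambda,\qquad
\nu_{u(f)}\geq w_u(\nu_1,\dots,\nu_q)-l.
\end{equation}

For a basis $u_1(f),\dots,u_H(f)$ with $u_i\in\mathcal U$, put
$\varphi_i=u_i(f)/f_0^m$. Outside a set of finite measure, these functions have
characteristic $O(T_f(r))$. Also
$W/\prod u_i(f)$ is a constant times $\det(\varphi_i^{(j-1)}/\varphi_i)$. So
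$\log|W|\leq\sum\log|u_i(f)|+\Lambda$. There are finitely many such bases, and
Lemma \ref{key} (ii) yields
\begin{equation}\label{arch}
\frac{n+1}{mH}\log|W(z)|\leq(n+1)\log\Vert f(z)\Vert-\Psi(t(z))+\Lambda(z).
\end{equation}

The nonzero coefficients of $w_u$ are at least $1/\Delta$. So if $w_u(t'(z))>0$,
then \eqref{est} gives
$$\nu_{u(f)}(z)\geq w_u(t'(z))+L/\Delta-l\geq w_u(t'(z))+H.$$
For every basis we have $\nu_W\geq\sum_i(\nu_{u_i(f)}-H)^+$. By Lemma \ref{key}
(ii) again,
\begin{equation}\label{zeros}
\frac{n+1}{mH}\nu_W(z)\geq\Psi(t'(z)).
\end{equation}

\medskip
{\bf Step 3: integration.}
Define a finite measure $\mu_r$ on $\Sigma$ as the sum of two parts. The first
is the image of $d\theta/2\pi$ under $\theta\mapsto t(re^{i\theta})$. The second
has a mass $\log(r/\max\{1,|z|\})$ at $t'(z)$, for each $|z|<r$ with
$t'(z)\neq0$. By Jensen's formula,
\begin{equation}\label{moment}
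\int t_j\,d\mu_r=T_f(r)-N_f^{[L]}(r,D_j)+O(1).
\end{equation}
Apply Jensen's formula to $W$, and use \eqref{arch} and \eqref{zeros}. Outside a
set of finite measure we obtain a positive number
$T^*=T_f(r)+O(\log(rT_f(r)))$ with
\begin{equation}\label{int}
\int\Psi\,d\mu_r\leq(n+1)T^*,\qquad\int t_j\,d\mu_r\leq T^*\quad(j\in Q).
\end{equation}
Partition $\Sigma$ into Borel sets $\Sigma_i'\subseteq\Sigma_i$. The vectors
$t^i=\frac1{T^*}\int_{\Sigma'_i}t\,d\mu_r$ satisfy \eqref{LP}. Therefore
$\int|t|\,d\mu_r\leq\kappa^*T^*$, and \eqref{moment} gives
\begin{equation}\label{final}
\big\Vert\ (q-\kappa^*)T_f(r)\leq\sum_{j=1}^qN_f^{[L]}(r,D_j)
+O\big(\log(rT_f(r))\big).
\end{equation}
Since $\kappa^*\leq\kappa$, Theorem \ref{main} is proved. \hfill$\square$

\begin{proof}[Proof of Theorem \ref{gap}]
If $q<\kappa$, take $\eta_0=1$. Otherwise we use the reduction and the notation
above. Suppose $\kappa^*=\kappa$, and take an optimal solution of \eqref{LP}. By
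\eqref{exact} we have $\delta=0$, and then $\sum\Gamma(t^i)\leq1$. Proposition
\ref{stab} gives a special pair with $\#A+\#B=\kappa$ and
$\gamma(A)+\gamma(B)\leq1$. By Lemma \ref{key} (iii), it satisfies $(a)$ of
Lemma \ref{dich}, so $(*)$ holds.

Thus $\kappa^*<\kappa$ if $(*)$ fails. For fixed $V$ and $D_j$, only finitely
many functions $\gamma$ occur as $f$ varies, and hence only finitely many values
of $\kappa^*$. The first assertion now follows from \eqref{final}.

Conversely, an action as in $(*)$ preserves the hyperplane class. So it is
diagonal in suitable coordinates, with integer exponents $\chi_i$ which are not
all equal, and $\kappa$ of the $y_j$ are eigenvectors. Let
$g=(g_0:\cdots:g_M)$ be an algebraically nondegenerate curve in $V$. Choose an
entire function $\varphi$ with $T_g(r)=o(T_{e^\varphi}(r))$, and put
$$f=(e^{\chi_0\varphi}g_0:\cdots:e^{\chi_M\varphi}g_M).$$
Then $T_g=o(T_f)$. For each of the $\kappa$ eigenvectors,
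$N_f(r,D_j)=N_g(r,D_j)=o(T_f(r))$. If a form $G=\sum G_\chi$, split into
eigenvectors, vanishes along $f$, then $\sum e^{\chi\varphi}G_\chi(g)\equiv0$.
By the growth condition all $G_\chi(g)$ vanish identically, so $G=0$ on $V$.
Hence $f$ is algebraically nondegenerate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the proof of Theorem \ref{main}, nondegeneracy was used only for the
following purposes.
\begin{itemize}
\item The curve is not contained in the singular locus. So it lifts to the
normalization, and elements of $\mathcal A$ can be evaluated on it.
\item Nonzero linear forms, the nonzero forms occurring in the certificates of
Lemma \ref{dich}, the discriminants of the polynomials $G$ and the functions
$G(c\zeta)$ do not vanish identically on it.
\item The primes $\mathfrak p\subseteq\mathfrak p_f$ of Lemma \ref{key} satisfy
$\mathfrak p\cap\mathcal R=0$. By (U1), this intersection is generated in
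bounded degree.
\end{itemize}
So there is $s_0=s_0(n,\deg V,d)$ such that the proof works whenever every
hypersurface of degree at most $s_0$ containing $f(\C)$ contains $V$.

We argue by induction on $n$. If this condition fails, then $f$ lies in a
subvariety of dimension $n-1$ and degree at most $s_0\deg V$, and the induction
hypothesis applies. If it holds and $N>n$, we get \eqref{smt}, which suffices
because $n_0\leq n$.

Suppose finally that it holds and $N=n>n_0$. We may assume $q\geq n+1$. Lemmas
\ref{chow} and \ref{mono} do not use $k\geq1$. By \eqref{pos} and Lemma
\ref{chow} (i), $E(t)\geq|t|$ on $\Sigma$. Apply Lemma \ref{mono} with $l=0$,
$\mathfrak p=0$, $w=0$ and $\epsilon=1/(n+2)$, enlarging $s_0$ so that
$u\mapsto u(f)$ is injective on $\mathcal R_m$. Steps 2 and 3 above then give
\eqref{int} with $\Psi(t)=(1-\epsilon)|t|$. Hence
$\int|t|\,d\mu_r\leq(n+2)T^*$. Since $n+2\leq2N-n_0+1$, the corollary follows
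from \eqref{moment}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ca} H. Cartan, {\it Sur les z\'eros des combinaisons lin\'eaires de $p$
fonctions holomorphes donn\'ees}, Mathematica (Cluj) {\bf 7} (1933).
\bibitem{CH} W. Chen and Q. Han, {\it A non-integrated hypersurface defect
relation for meromorphic maps over complete K\"ahler manifolds into projective
algebraic varieties}, arXiv:1610.09198.
\bibitem{CHSX} Z. Chen, D. T. Huynh, R. Sun and S.-Y. Xie, {\it Entire
holomorphic curves into $\mathbb P^n(\C)$ intersecting $n+1$ general
hypersurfaces}, arXiv preprint (2023).
\bibitem{CZ} P. Corvaja and U. Zannier, {\it Some cases of Vojta's conjecture on
integral points over function fields}, J. Algebraic Geom. {\bf 17} (2008),
295--333.
\bibitem{DQ} G. Dethloff and S. D. Quang, {\it A new degenerated second main
theorem for meromorphic mappings with hypersurfaces}, arXiv:2609.17142.
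\bibitem{DTT} G. Dethloff, T. V. Tan and D. D. Thai, {\it An extension of the
Cartan--Nochka second main theorem for hypersurfaces}, Internat. J. Math.
{\bf 22} (2011), 863--885.
\bibitem{DS} L. van den Dries and K. Schmidt, {\it Bounds in the theory of
polynomial rings over fields. A nonstandard approach}, Invent. Math. {\bf 76}
(1984), 77--91.
\bibitem{Du} T. W. Dub\'e, {\it The structure of polynomial ideals and Gr\"obner
bases}, SIAM J. Comput. {\bf 19} (1990), 750--773.
\bibitem{EF} J.-H. Evertse and R. G. Ferretti, {\it Diophantine inequalities on
projective varieties}, Int. Math. Res. Not. (2002), no. 25, 1295--1330.
\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, {\it A sharp second main theorem for
entire curves on surfaces}, arXiv:2612.40979.
\bibitem{HL} G. Heier and A. Levin, {\it A Schmidt--Nochka theorem for closed
subschemes in subgeneral position}, arXiv:2308.11460.
\bibitem{KSZ} M. M. Kapranov, B. Sturmfels and A. V. Zelevinsky, {\it Chow
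polytopes and general resultants}, Duke Math. J. {\bf 67} (1992), 189--218.
\bibitem{Mu} D. Mumford, {\it Stability of projective varieties}, Enseign. Math.
{\bf 23} (1977), 39--110.
\bibitem{No} E. I. Nochka, {\it On the theory of meromorphic functions}, Soviet
Math. Dokl. {\bf 27} (1983), 377--381.
\bibitem{Qu} S. D. Quang, {\it Degeneracy second main theorems for meromorphic
mappings into projective varieties with hypersurfaces}, Trans. Amer. Math. Soc.
{\bf 371} (2019), 2431--2453.
\bibitem{Ru} M. Ru, {\it Holomorphic curves into algebraic varieties}, Ann. of
Math. {\bf 169} (2009), 255--267.
\bibitem{RW} M. Ru and Z. Wang, {\it The Nochka--Cartan theorem for divisors on
projective varieties}, arXiv:2612.27923.
\bibitem{Se} A. Seidenberg, {\it Constructions in algebra}, Trans. Amer. Math.
Soc. {\bf 197} (1974), 273--313.
\bibitem{To} N. Toda, {\it On holomorphic curves extremal for the truncated
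defect relation}, Proc. Japan Acad. Ser. A Math. Sci. {\bf 82} (2006), 18--23.
\end{thebibliography}
\end{document}
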